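\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\renewcommand{\P}{\ensuremath{\mathcal{P}}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Multitasking Capacity:\\ Tight Hardness Results and the Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multitasking capacity $\alpha_{\le n}(G)$ of a bipartite graph with $n$ vertices on each side is the largest $\alpha$ such that every matching $M$ contains an induced matching of size at least $\alpha|M|$. We determine the exponent of its approximability. It can be approximated in polynomial time within a factor of $O(\sqrt n)$, and it is \NP-hard to approximate within $n^{1/2-\eps}$ for every $\eps>0$. For graphs of large constant maximum degree $\Delta$ the corresponding bounds are $O(\sqrt\Delta)$ and $\Delta^{1/2-\eps}$. Previously, hardness was known only for some constant factor, under a randomized reduction.

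We also construct explicit bipartite half-covers with no connected matching larger than $n^{o(1)}$. Consequently the maximum connected matching problem is \NP-hard to approximate within $n^{1-\eps}$ under a deterministic reduction.

Finally, we show that the upper bound $O(1/\sqrt d)$ on the capacity of $d$-regular graphs, which was believed not to be tight, is attained by the hypercube. It is attained up to a factor of $d^{o(1)}$ even by nearly complete graphs, and these graphs are the main ingredient of our reductions for $\alpha_{\le n}$.
\end{abstract}

\section{Introduction}

A matching is \emph{induced} if no edge of the graph joins two of its edges. Induced matchings describe activities that can proceed together without interference. In a broadcast network an active sender is heard by all of its neighbors, so simultaneous transmissions succeed when their edges form an induced matching \cite{BLM93,AMS12}. The same condition appears in connectionist models of cognition, where an edge is a task that maps an input unit to an output unit \cite{FSGC14}. Alon et al.~\cite{ACD17} proposed to rate a network by the fraction of a worst-case matching that can be executed at once. Unless stated otherwise, $G$ is a bipartite graph with $n$ vertices on each side.

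\begin{definition}
Let $\alpha_k(G)$ be the largest $\alpha$ such that every matching of size $k$ in $G$ contains an induced matching of size at least $\alpha k$, with $\alpha_k(G)=1$ if there is no matching of size $k$. Let $\alpha_{\le k}(G)=\min_{1\le \ell\le k}\alpha_\ell(G)$. We call $\alpha_{\le n}(G)$ the \emph{multitasking capacity} of $G$.
\end{definition}

The complexity of these parameters was studied by Alon, Cohen, Griffiths, Manurangsi, Reichman, Shinkar, Wagner and Yu \cite{ACG20}. They showed that $\alpha_n$, which involves only perfect matchings, is \NP-hard to approximate within $n^{1-\eps}$. Their bounds for $\alpha_{\le k}$ are much weaker. Under randomized reductions they rule out some constant factor for $k=n$, and every constant factor for $k=n^{1-\eps}$. Under the Exponential Time Hypothesis (ETH) they rule out a factor of $n^{1/\mathrm{polyloglog}(n)}$ for a suitable $k<n$. They left open whether $\alpha_{\le n}$ has a constant factor approximation.

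\begin{question}\label{q:approx}
How well can $\alpha_{\le n}(G)$ be approximated in polynomial time?
\end{question}

A central result of \cite{ACG20} concerns \emph{connected matchings}, in which every two edges are joined by an edge. The maximum size $\nu_c(G)$ of such a matching is hard to approximate within $n^{1-\eps}$ under a randomized reduction. The randomness is used to build a gadget called a bipartite half-cover. To our knowledge, the best result under deterministic reductions is hardness within every constant factor, from the erratum \cite{ACG24}. The next question is posed in \cite{ACG20}.

\begin{question}\label{q:cm}
Can half-covers with $\nu_c\le n^{o(1)}$ be constructed deterministically? Does the $n^{1-\eps}$ hardness of $\nu_c$ follow from $\P\ne\NP$?
\end{question}

On the extremal side, every $d$-regular graph has $\alpha_{\le n}\le 9/\sqrt d$, and some have $\alpha_{\le n}=\Omega(\log d/d)$ \cite{ACD17}. A lower bound of $\Omega(1/\sqrt{d\log d})$ was known for perfect matchings only \cite{ACD17}. The authors of \cite{ACG20} expected that the upper bound is not tight, and asked the following.

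\begin{question}\label{q:reg}
Is $\alpha_{\le n}(G)=o(1/\sqrt d)$, or even $O(\log d/d)$, for all $d$-regular graphs?
\end{question}

We answer all three questions.

\subsection{Our results}

All of our reductions are deterministic polynomial time reductions. The main result answers Question~\ref{q:approx}.

\begin{theorem}\label{thm:main}
Fix $\eps>0$.
\begin{enumerate}
\item There is a deterministic polynomial time algorithm that approximates $\alpha_{\le n}(G)$ within a factor of $128\sqrt\Delta$, where $\Delta\le n$ is the maximum degree of $G$.
\item It is \NP-hard to distinguish $\alpha_{\le n}(G)\ge n^{-1/2-\eps}$ from $\alpha_{\le n}(G)\le n^{-1+\eps}$.
\item For every sufficiently large constant $\Delta$, it is \NP-hard to distinguish $\alpha_{\le n}(G)\ge \Delta^{-1/2-\eps}$ from $\alpha_{\le n}(G)\le \Delta^{-1+\eps}$ in graphs of maximum degree at most $\Delta$.
\end{enumerate}
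\end{theorem}

In Section~\ref{sec:cm} we answer both parts of Question~\ref{q:cm} positively. In Section~\ref{sec:exact} we show that deciding whether $\alpha_k(G)$ is at least a given number, which was shown in \cite{ACG20} to be \NP-hard and co\NP-hard, is $\Pi_2$-complete. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hard}. Table~\ref{tbl} compares the hardness of approximation results with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Parameter & Previous hardness factor & This paper ($\P\ne\NP$)\\
\hline\hline
$\alpha_{\le n}$ & some constant (randomized) & $n^{1/2-\eps}$, optimal exponent\\
$\alpha_{\le n}$, degree $\Delta$ & --- & $\Delta^{1/2-\eps}$, optimal exponent\\
$\alpha_{\le k}$, $k=n^{1-\delta}$ & any constant (randomized) & $k^{1/2-\eps}$\\
$\nu_c$ & $n^{1-\eps}$ (randomized); any constant & $n^{1-\eps}$, optimal exponent\\
\hline
\end{tabular}
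\caption{Hardness of approximation. The previous results are from \cite{ACG20,ACG24}.}
\label{tbl}
\end{table}

In Section~\ref{sec:con} we answer Question~\ref{q:reg} negatively. The $d$-dimensional hypercube has $\alpha_{\le n}\ge 1/(11\sqrt d)$. Moreover, for all large $d$ and all $n\ge(1+\eps)d$ there is a $d$-regular graph with $\alpha_{\le n}\ge d^{-1/2-\eps}$.

\subsection{Our techniques}

\paragraph{Hardness results.}
Following \cite{ACG20}, we represent the vertices $x$ of a hard instance by ``diagonal'' edges $u_xv_x$, and its edges by edges $u_xv_y$. The difficulty with $\alpha_{\le n}$ is that matchings made of the latter edges may have small capacity regardless of the instance. We therefore start from a lexicographic power of a graph coloring instance and replace its complete bipartite subgraphs by good multitaskers. In the YES case a coloring of the instance allows many of these multitaskers to work in parallel. In the NO case we need that they retain enough edges to destroy all large independent sets. We ensure this using two-source extractors, or expander walks when the degree is bounded. Graph products were used earlier for the hardness of maximum induced matching in \cite{CLN13}.

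For connected matchings we keep the reduction of \cite{ACG20}. The new observation is that a matching in a half-cover defines a pair of tampering functions, to which the non-malleable extractor of Li and Zhong \cite{LZ24} applies.

\paragraph{Construction of multitaskers.}
Alon, Moitra and Sudakov \cite{AMS12}, building on an idea of Fox and Loh, gave a geometric construction of nearly complete graphs on $n$ vertices whose edges split into $n^{1+o(1)}$ induced matchings. We use this geometry on a set of about $\sqrt n$ points. An unbalanced expander then lets us map any given matching of the large graph injectively into the edge set of the small one.

\section{Preliminaries}

We write $\log$ for the base $2$ logarithm. The clique, chromatic and independence numbers of a graph $F$ are $\omega(F)$, $\chi(F)$ and $\iota(F)$. The \emph{density} of a subset of a finite set $X$ is its size divided by $|X|$.

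\begin{definition}
Let $\tau(G)$ be the least positive integer such that every matching of $G$ can be partitioned into at most $\tau(G)$ induced matchings.
\end{definition}

Clearly $\alpha_{\le n}(G)\ge1/\tau(G)$. Passing to a subgraph does not increase $\tau$, and the value of $\tau$ on a disjoint union is its maximum over the components. We use the following published results.

\begin{theorem}[Zuckerman \cite{Zuc07}, derandomizing \cite{Has99,FK98}]\label{thm:zuck}
For every $\eta>0$, given an $N$-vertex graph $F$, it is \NP-hard to distinguish $\omega(F)\ge N^{1-\eta}$ from $\omega(F)\le N^\eta$. It is also \NP-hard to distinguish $\chi(F)\le N^\eta$ from $\chi(F)\ge N^{1-\eta}$.
\end{theorem}

\begin{theorem}[Khot \cite{Kho01}; see also \cite{MS11}]\label{thm:khot}
For every sufficiently large constant $K$ there is a constant $T$ such that, given an $N$-vertex graph $F$ of maximum degree at most $T$, it is \NP-hard to distinguish $\chi(F)\le K$ from $\iota(F)<K^{-(\log K)/25}N$.
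\end{theorem}

A function $\Ext:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^m$ is a \emph{$(\kappa,\delta)$ non-malleable two-source extractor} if the following holds. Let $X,Y$ be independent, each uniform on a set of size at least $2^\kappa$, and let $f,g:\{0,1\}^\ell\to\{0,1\}^\ell$ have no fixed points. Then $(\Ext(X,Y),\Ext(f(X),g(Y)))$ is within statistical distance $\delta$ of $(U,\Ext(f(X),g(Y)))$, where $U$ is uniform and independent. In particular $\Ext(X,Y)$ is $\delta$-close to uniform. Discarding output bits preserves the definition.

\begin{theorem}[Li and Zhong {\cite[Theorem 1]{LZ24}}]\label{thm:lz}
There are constants $C,c>0$ such that for all large $\ell$ and all $\log^C\ell\le\kappa\le\ell$ there is a polynomial time computable $(\kappa,\ell^{-c})$ non-malleable two-source extractor with $\lfloor c\kappa\rfloor$ output bits.
\end{theorem}

Non-malleability is needed only in Section~\ref{sec:cm}. Elsewhere we use $\Ext$ as an ordinary two-source extractor, an object first constructed for this entropy by Chattopadhyay and Zuckerman \cite{CZ19}.

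\begin{theorem}[Guruswami, Umans and Vadhan \cite{GUV09}]\label{thm:guv}
Fix $\gamma>0$. For $2\le K\le n$ one can construct in polynomial time a bipartite graph with $n$ left vertices, left degree $2\le D\le(\log n)^{O(1)}$, and at most $D^2K^{1+\gamma}$ right vertices, in which every set $S$ of at most $K$ left vertices has at least $D|S|/2$ neighbors.
\end{theorem}

We also use standard explicit expanders (see \cite[Chapter 21]{AB09}). For some constant $\theta\ge2$ one can construct in polynomial time, on any number of vertices, a $\theta$-regular multigraph (with loops allowed) whose normalized adjacency matrix has all nontrivial eigenvalues in $[-1/16,1/16]$.

\section{Hardness results for maximum connected matchings}\label{sec:cm}

\begin{theorem}\label{thm:cm}
For every $\eps>0$, it is \NP-hard under a deterministic reduction to distinguish bipartite graphs with $\nu_c(G)\ge n^{1-\eps}$ from those with $\nu_c(G)\le n^\eps$.
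\end{theorem}

A \emph{bipartite half-cover} of $K_n$ \cite{ACG20} is a graph with sides $\{u_1,\dots,u_n\}$ and $\{v_1,\dots,v_n\}$ that contains no edge $u_iv_i$, and contains $u_iv_j$ or $u_jv_i$ for all $i\ne j$. A matching of edges $u_iv_j$ with $i\neq j$ is \emph{non-repetitive} if no index appears in two of its edges. In any matching of such edges, each edge shares an index with at most two others. Hence at least a third of the edges form a non-repetitive matching.

\begin{lemma}\label{lem:half}
A bipartite half-cover $H$ of $K_n$ with $\nu_c(H)\le2^{(\log\log n)^{O(1)}}$ can be constructed deterministically in polynomial time.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log n\rceil$ and $\kappa=\lceil\log^C\ell\rceil$, and view $[n]$ as a subset of $\{0,1\}^\ell$. For large $n$, Theorem~\ref{thm:lz} gives a $(\kappa,\delta)$ extractor with $\delta=1/100$ and three output bits, which we read as a number in $\{0,\dots,7\}$. For $x<y$, call the pair $\{x,y\}$ \emph{marked} if
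\[
\Ext(x,y)\le1\qquad\text{or}\qquad\Ext(y,x)=0 .
\]
If the pair is marked put the edge $u_xv_y$ in $H$, and otherwise put $u_yv_x$. This is a half-cover.

Let $M$ be a matching in $H$ with at least $24\cdot2^\kappa$ edges. We find two edges of $M$ that are not joined. Choose disjoint sets $M_1,M_2\subseteq M$, each of size $4\cdot 2^\kappa$, with non-repetitive union. We write $u_iv_j$ for an edge of $M_1$ and $u_{i'}v_{j'}$ for an edge of $M_2$. Given two disjoint sets of numbers of the same even size, the lower half of one of them lies below the upper half of the other. Applying this twice, we shrink $M_1$ and $M_2$ to size $2^\kappa$ so that neither the order of $i$ and $j'$ nor the order of $j$ and $i'$ depends on the edges chosen.

Choose the two edges uniformly and independently, and put $a=\Ext(i,j')$ and $a'=\Ext(j,i')$. The maps $i\mapsto j$ and $j'\mapsto i'$ extend to functions with no fixed points, and $a'$ is $\delta$-close to uniform. Hence $(a,a')$ is $2\delta$-close to uniform on $\{0,\dots,7\}^2$. The values $\Ext(j',i)$ and $\Ext(i',j)$ are each $\delta$-close to uniform. We show that, with positive probability, both $u_iv_{j'}$ and $u_{i'}v_j$ are absent.
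\begin{itemize}
\item Suppose $i<j'$ and $i'<j$. Both edges are absent if neither $\{i,j'\}$ nor $\{i',j\}$ is marked. This has probability at least $1-2(3/8+2\delta)>0$.
\item Suppose $j'<i$ and $j<i'$. Both are absent if both pairs are marked, which happens when $a=0$ and $a'\le1$. This has probability at least $1/32-2\delta>0$.
\item Suppose $i<j'$ and $j<i'$. Both are absent if $\{i,j'\}$ is unmarked and $\{j,i'\}$ is marked, which happens when $a\ge2$, $a'\le1$ and $\Ext(j',i)\ne0$. This has probability at least $(3/16-2\delta)-(1/8+\delta)>0$.
\end{itemize}
The fourth case is the third with $M_1$ and $M_2$ exchanged. Thus $\nu_c(H)<24\cdot2^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
We recall the reduction of \cite[Claim 3.4]{ACG20}. Given a graph $F$ on $[n]$, let $G$ consist of all diagonal edges $u_iv_i$ and those edges $u_iv_j$ of $H$ with $ij\in E(F)$. A set of diagonal edges is a connected matching exactly when its indices form a clique in $F$. A non-repetitive connected matching of off-diagonal edges of $G$ is also connected in $H$. Therefore
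\[
\omega(F)\le\nu_c(G)\le\omega(F)+3\nu_c(H)=\omega(F)+n^{o(1)},
\]
and Theorem~\ref{thm:zuck} with $\eta=\eps/2$ completes the proof.
\end{proof}

\section{Hardness results for computing $\alpha_k(G)$}\label{sec:exact}

Let $\MT$ be the problem of deciding, given $G$, $k$ and a rational number $\eta$, whether $\alpha_k(G)\ge\eta$. It belongs to $\Pi_2$ by definition.

\begin{theorem}
The problem $\MT$ is $\Pi_2$-complete, even for $k=n$.
\end{theorem}

\begin{proof}
We reduce from deciding $\forall x_1,\dots,x_p\,\exists y\ \phi(x,y)$, where $\phi$ is a 3-CNF formula with $m$ clauses \cite{Wra76}. The graph consists of the following blocks, in this order: an edge $u_0v_0$; for each $x_i$, a $K_{2,2}$ with left side $\{a_i^0,a_i^1\}$ and right side $\{c_i,c_i'\}$; and an edge $u_\lambda v_\lambda$ for each occurrence $\lambda$ of a literal. Between the blocks we add
\begin{itemize}
\item $u_0c_i'$ for every $i$;
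\item $a_i^bv_\lambda$ whenever setting $x_i=b$ falsifies $\lambda$;
\item $u_\lambda v_\mu$ whenever $\lambda$ precedes $\mu$ and they are complementary or lie in the same clause.
\end{itemize}
Each added edge goes from the left side of a block to the right side of a later block. By induction on the blocks, no perfect matching uses an added edge (the same device appears in \cite[Theorem 4.1]{ACG20}). So perfect matchings correspond to assignments $x$, where $c_i$ is matched to $a_i^{x_i}$.

An induced submatching has at most one edge per variable $x_i$ and one per clause. To reach size $1+p+m$ it must contain $u_0v_0$, hence every edge $a_i^{x_i}c_i$. It must also contain one literal from each clause, with no two complementary and none falsified by $x$. Such a choice exists if and only if $\phi(x,\cdot)$ is satisfiable. Thus the sentence is true if and only if $\alpha_n(G)\ge(1+p+m)/n$.
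\end{proof}

\section{The approximability of $\alpha_{\le k}(G)$}\label{sec:hard}

We now prove Theorem~\ref{thm:main}. The reductions use two families of multitaskers, which are constructed in Section~\ref{sec:con}.

\subsection{An approximation algorithm}

The following lemma sharpens the bound $O(\Delta^{1/3}/d^{2/3})$ of \cite{ACD17}. As in that paper, the idea is to count induced matchings by their vertex sets.

\begin{lemma}\label{lem:upper}
If $G$ has a subgraph of average degree $d>0$ and maximum degree $\Delta$, then $\alpha_{\le n}(G)\le32\sqrt\Delta/d$.
\end{lemma}

\begin{proof}
Suppose the subgraph has $N$ vertices. Sample each of its edges independently with probability $p=1/(4\Delta)$, and let $M$ consist of the sampled edges that meet no other sampled edge. Then $\E|M|\ge(dN/2)\cdot p/2=dN/(16\Delta)$. Let $Z$ be the size of a largest induced matching in $M$. An induced matching is determined by its vertex set, so for $t\ge N/\sqrt\Delta$,
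\[
\Pr[Z\ge t]\le\binom N{2t}p^t\le\Big(\frac{e^2N^2}{16t^2\Delta}\Big)^t\le2^{-t}.
\]
Hence $\E Z\le N/\sqrt\Delta+1\le2N/\sqrt\Delta$. The lemma follows since $Z\ge\alpha_{\le n}(G)|M|$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Assume $G$ has an edge, and compute its degeneracy $D$, the largest minimum degree of a subgraph. The endpoints of a matching $M$ span at most $2D|M|$ edges. So the graph on $M$ in which joined edges are adjacent has average degree at most $4D-2$. Tur\'an's theorem and Lemma~\ref{lem:upper} give
\[
\frac1{4D}\le\alpha_{\le n}(G)\le\frac{32\sqrt\Delta}{D}.\qedhere
\]
\end{proof}

\subsection{A product construction}

Let $P$ be a graph, $L$ a positive integer and $Z$ a nonempty finite set. Put $X_j=V(P)^{L-j}\times Z$ for $0\le j\le L$. An \emph{arc} is an ordered pair of adjacent vertices of $P$. Suppose that for every $j\in[L]$ and every arc $(a,b)$ we are given a bipartite graph $H^j_{ab}$, called a \emph{link}, whose two sides are copies of $X_j$.

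\begin{definition}
The \emph{linked power} $G$ of $P$ has vertices $u_x,v_x$ for $x\in X_0$. It contains all diagonal edges $u_xv_x$. It also contains $u_xv_y$ whenever, for some $j\in[L]$,
\[
x=(p,a,x'),\qquad y=(p,b,y'),\qquad p\in V(P)^{j-1},\qquad ab\in E(P),\qquad (x',y')\in H^j_{ab}.
\]
We say that such an edge has \emph{type} $(j,p,a,b)$.
\end{definition}

Call $I\subseteq X_0$ \emph{free} if $\{u_xv_x:x\in I\}$ is an induced matching. For a prefix $p\in V(P)^j$, write $I_p=\{x'\in X_j:(p,x')\in I\}$. The next lemma handles the YES case of both reductions.

\begin{lemma}\label{lem:yes}
If $P$ has maximum degree at most $\Delta_P$, where $\Delta_P\ge1$, and $\tau(H)\le h$ for every link $H$, then $\tau(G)\le5L\Delta_P^2\,h\,\chi(P)^L$.
\end{lemma}

\begin{proof}
Fix a proper coloring $\varphi$ of $P$ with $\chi(P)$ colors, and apply it to sequences coordinatewise. Greedily color the arcs with at most $2\Delta_P(\Delta_P+1)\le4\Delta_P^2$ colors so that, whenever distinct arcs $(a,b)$ and $(a^*,b^*)$ have the same color, $b^*$ is neither equal nor adjacent to $a$.

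Let $M$ be a matching. Group its diagonal edges by the image under $\varphi$ of their first $L$ coordinates. This gives at most $\chi(P)^L$ induced matchings.

The edges of $M$ of a given type form a matching in a copy of a link. Split them into at most $h$ numbered parts, each induced in that link. Label an edge of type $(j,p,a,b)$ by $j$, by $\varphi(p)$, by the color of $(a,b)$, and by the number of its part. There are at most $4L\Delta_P^2h\chi(P)^L$ labels.

Let $u_xv_y$ and $u_{x^*}v_{y^*}$ be distinct edges with the same label, of types $(j,p,a,b)$ and $(j,p^*,a^*,b^*)$. We claim that $u_xv_{y^*}\notin E(G)$. If $p\ne p^*$, then at the first coordinate where $x$ and $y^*$ differ their entries have the same color, and so are nonadjacent. If $p=p^*$ and the arcs differ, then $x$ and $y^*$ first differ at coordinate $j$, where their entries $a,b^*$ are nonadjacent. If the types are equal, the claim holds because the part is induced in the link. So every label class is an induced matching.
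\end{proof}

\subsection{Hardness results for general graphs}

\begin{lemma}\label{lem:dense}
Fix $\eta\in(0,1)$ and a positive integer $R$. For large $N$ and $n=N^R$, one can construct in polynomial time bipartite graphs $H_{ab}$, $a,b\in[n]$, with both sides $[n]$, such that:
\begin{enumerate}
\item $\tau(H_{ab})\le n^{1/2+\eta}$ for all $a,b$.
\item For all $U_1,U_2\subseteq[n]$ of size at least $N$, and all choices of vertices $(x_a)_{a\in U_1}$ and $(y_b)_{b\in U_2}$, there are $a\in U_1$ and $b\in U_2$ with $(x_a,y_b)\in H_{ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Assume $\eps<1$, and put $\eta=\eps/5$ and $r=L=\lceil1/\eta\rceil$. Let $F$ be an $N$-vertex instance of the coloring problem in Theorem~\ref{thm:zuck}, with $N$ large. Let $P$ be the graph on $V(F)^r$ in which two tuples are adjacent if they are adjacent in $F$ in some coordinate. Then $P$ has $Q=N^r$ vertices and $\chi(P)\le\chi(F)^r$.

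Take $|Z|=1$ and omit this coordinate, so $n=|X_0|=Q^L$. Identify $V(P)$ and each $X_j$ with subsets of $[n]$. Let $H^j_{ab}$ be the restriction to $X_j$ of the graph $H_{ab}$ from Lemma~\ref{lem:dense}, with $R=rL$. The reduction outputs the linked power $G$.

In the YES case $\chi(F)\le N^\eta$, so $\chi(P)^L\le n^\eta$. Also $\Delta_P\le Q\le n^\eta$. By Lemma~\ref{lem:yes}, $\tau(G)\le5Ln^{1/2+4\eta}\le n^{1/2+\eps}$.

In the NO case $\chi(F)\ge N^{1-\eta}$. There is a set $W\subseteq V(F)$ with $\iota(F[W])<|W|/N^{1-2\eta}$. Otherwise, repeatedly removing a largest independent set would color $F$ with at most $N^{1-2\eta}\ln N+1<N^{1-\eta}$ colors. In particular $|W|\ge N^{1-2\eta}$ and $\iota(F[W])\le N^{2\eta}$.

\begin{claim}
Every $U\subseteq W^r$ with $|U|>Q^{3\eta}$ contains two disjoint sets of size at least $N$ that are completely joined in $P$.
\end{claim}

To prove the claim, call the set of tuples with a given entry in a given coordinate a \emph{fiber}. As long as some fiber contains between $1$ and $N-1$ remaining elements of $U$, delete these elements. There are $rN$ fibers, so we delete at most $rN^2\le rQ^{2\eta}$ elements. More than $Q^{2\eta}\ge\iota(F[W])^r$ elements remain. Hence in some coordinate the remaining tuples have more than $\iota(F[W])$ distinct entries, two of which are adjacent in $F$. The two corresponding fibers give the required sets.

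Now let $M$ be the matching of diagonal edges indexed by $(W^r)^L$, so that $|M|\ge n^{1-2\eta}$. Let $I\subseteq(W^r)^L$ be free. For a prefix $p$ of length less than $L$, let $U=\{a:I_{(p,a)}\ne\emptyset\}$. Suppose $|U|>Q^{3\eta}$. Take $U_1,U_2$ from the claim, and choose $x_a\in I_{(p,a)}$ and $y_b\in I_{(p,b)}$ for $a\in U_1$, $b\in U_2$. Lemma~\ref{lem:dense} gives $a,b$ such that $u_{(p,a,x_a)}v_{(p,b,y_b)}$ is an edge of $G$, which contradicts freeness. So every prefix has at most $Q^{3\eta}$ continuations, and $|I|\le n^{3\eta}$. Therefore $\alpha_{\le n}(G)\le n^{-1+5\eta}=n^{-1+\eps}$.
\end{proof}

Adding isolated vertices gives the following.

\begin{corollary}\label{cor:k}
For all fixed $\delta\in(0,1]$ and $\eps>0$, it is \NP-hard to approximate $\alpha_{\le k}(G)$ within $k^{1/2-\eps}$ for $k=\lfloor n^\delta\rfloor$.
\end{corollary}

\subsection{Hardness results for bounded degree graphs}

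Here the links must be sparse, so we ask them to connect large sets rather than single vertices.

\begin{lemma}\label{lem:sparse}
Fix $\eta,\beta\in(0,1)$. For every large constant $s$ there are integers $\Lambda$ and $t=O_\beta(\log^2s)$ with the following property. Given a set $X$ of size divisible by $\Lambda$, one can construct in polynomial time bipartite graphs $H_{ab}$, $a,b\in[t]$, with both sides $X$, such that:
\begin{enumerate}
\item Each $H_{ab}$ has maximum degree at most $s$, and $\tau(H_{ab})\le s^{1/2+\eta}$.
\item For all $U_1,U_2\subseteq[t]$ of size at least $\beta t$, and all subsets $(I_a)_{a\in U_1}$ and $(J_b)_{b\in U_2}$ of $X$ of density at least $t/s$, there are $a\in U_1$ and $b\in U_2$ such that $H_{ab}$ has an edge from $I_a$ to $J_b$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Assume $\eps<1$ and put $\eta=\eps/3$. Fix $K$ in Theorem~\ref{thm:khot} so large that $\beta=K^{-(\log K)/25}$ satisfies $\beta\le1/4$ and $K\le(2\beta)^{-\eta}$. Let $T$ be the corresponding degree bound, and let $F$ be an instance. For large $\Delta$ put
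\[
s=\lfloor\Delta^{1-\eta}\rfloor,\qquad L=\Big\lceil\frac{\log s}{\log(1/(2\beta))}\Big\rceil,
\]
and take $t,\Lambda$ from Lemma~\ref{lem:sparse}. Both $L$ and $t$ are polylogarithmic in $\Delta$.

Let $P$ be the graph on $V(F)\times[t]$ in which $(z,a)$ and $(z',b)$ are adjacent when $zz'\in E(F)$. Take $Z=[\Lambda]$. At level $j$, the link of the arc $((z,a),(z',b))$ is the graph $H_{ab}$ on $X_j$ given by Lemma~\ref{lem:sparse}. The linked power $G$ has polynomial size, and its maximum degree is at most $1+LTts\le\Delta$.

In the YES case $\chi(P)^L\le K^L\le(s/(2\beta))^\eta$. Lemma~\ref{lem:yes} gives
\[
\tau(G)\le5L(Tt)^2s^{1/2+\eta}(s/(2\beta))^\eta\le\Delta^{1/2+\eps}.
\]

In the NO case let $I$ be free, and let $\rho_j$ be the maximum density of $I_p$ over prefixes $p$ of length $j$. Fix a prefix $p$ of length $j-1$. Call $(z,a)\in V(P)$ \emph{heavy} if $I_{(p,(z,a))}$ has density at least $t/s$. By Lemma~\ref{lem:sparse} and freeness, the vertices $z$ with at least $\beta t$ heavy copies form an independent set of $F$. Hence at most a $2\beta$ fraction of $V(P)$ is heavy, and
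\[
\rho_{j-1}\le2\beta\rho_j+t/s.
\]
Since $\rho_L\le1$, we get $\rho_0\le(2\beta)^L+2t/s\le3t/s\le\Delta^{-1+\eps}$. The diagonal perfect matching now shows that $\alpha_{\le n}(G)\le\Delta^{-1+\eps}$.
\end{proof}

\section{Optimal constructions of multitaskers}\label{sec:con}

\subsection{The hypercube}

\begin{theorem}\label{thm:cube}
The $d$-dimensional hypercube, which is $d$-regular with $n=2^{d-1}$, satisfies $\alpha_{\le n}\ge1/(11\sqrt d)$.
\end{theorem}

\begin{proof}
Let $M$ be a matching and $p=1/\sqrt{3d}$. Include each direction in a set $S\subseteq[d]$ independently with probability $p$, and choose independent uniform bits $b_0,b_1$. Select an edge of $M$ with direction $i$ and endpoint $x$ if
\[
i\in S,\qquad\sum_{\ell\notin S}x_\ell\equiv b_0,\qquad\sum_{\ell\ne i}x_\ell\equiv b_1\pmod2 .
\]
This does not depend on which endpoint is used, and it has probability $p/4$.

Suppose an edge of direction $j$ joins two distinct edges of $M$, of directions $i$ and $i'$. Then $j\notin\{i,i'\}$, as $M$ is a matching. If both edges are selected, the first congruence forces $j\in S$ and the second forces $i\ne i'$. So they are both selected with probability at most $p^3/4$. There are at most $d|M|$ joining edges. Deleting one edge from each joined pair of selected edges leaves an induced matching of expected size at least $(p-dp^3)|M|/4=|M|/(6\sqrt{3d})$.
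\end{proof}

\subsection{Dense multitaskers}

\begin{theorem}\label{thm:regular}
For every $\eps\in(0,1)$, all sufficiently large $d$ and all $n\ge(1+\eps)d$, there is a $d$-regular bipartite graph $G$ with $n$ vertices on each side and $\tau(G)\le d^{1/2+\eps}$. In particular $\alpha_{\le n}(G)\ge d^{-1/2-\eps}$.
\end{theorem}

The proof rests on the following family of graphs.

\begin{lemma}\label{lem:core}
Fix $\eta\in(0,1)$ and an integer $q\ge2^{21/\eta}$. For large $n$ one can compute in polynomial time integers $D\le(\log n)^{O(1)}$ and $m\in[\frac12\log_qn,\log_qn]$, and maps $f_1,\dots,f_D,g:[n]\to[q]^m$, with the following property. For $\sigma\in\{\pm1\}^m$, let $H_\sigma$ be the bipartite graph with both sides $[n]$ in which $(x,y)$ is an edge if and only if
\[
\Big|\sum_{p=1}^m\sigma_p\,f_i(x)_p\,g(y)_p\Big|\le m\qquad\text{for all }i\in[D].
\]
Then $\tau(H_\sigma)\le n^{1/2+\eta}$ for every $\sigma$.
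\end{lemma}

\begin{proof}
Let $m$ be the least integer with $q^m\ge n^{1/2+\eta/3}$, and let $K=\lceil\sqrt n\rceil$. Let $g$ be any map that takes each value at most $K$ times. Apply Theorem~\ref{thm:guv} with $\gamma=\eta/2$. The right side has at most $n^{1/2+\eta/4+o(1)}$ vertices, so we may identify it with a subset of $[q]^m$. Let $f_1(x),\dots,f_D(x)$ be the neighbors of $x$.

Fix $\sigma$ and a matching $M$ in $H_\sigma$. For $e=(x,y)\in M$ put $w_e=(\sigma_pg(y)_p)_{p\le m}$. At most $K$ edges of $M$ have the same $w_e$, and their left endpoints are distinct. By Hall's theorem we can choose $z_e\in\{f_1(x),\dots,f_D(x)\}$ so that the pairs $(z_e,w_e)$, $e\in M$, are all distinct.

Divide $M$ into classes according to the value of $(z_e+w_e,\|w_e\|_2^2)$. There are at most $(2q)^m\cdot mq^2$ classes, and within a class the vectors $w_e$ are distinct. Suppose $e=(x,y)$ and $e'=(x',y')$ are in the same class and $(x,y')$ is an edge. Both $\langle z_e,w_{e'}\rangle$ and $\langle z_{e'},w_{e'}\rangle$ then have absolute value at most $m$. Using $\|w_e\|_2=\|w_{e'}\|_2$ and $w_{e'}-w_e=z_e-z_{e'}$, we obtain
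\[
\|w_{e'}-w_e\|_1\le\|w_{e'}-w_e\|_2^2=2\langle w_{e'}-w_e,w_{e'}\rangle=2\langle z_e-z_{e'},w_{e'}\rangle\le4m .
\]
At most $2^m\binom{5m}m\le64^m$ integer vectors, including zero, have $\ell_1$-norm at most $4m$. So each edge is joined to fewer than $64^m$ other edges of its class, and greedy coloring splits the class into $64^m$ induced matchings. Since $128^m\le n^{7/\log q}\le n^{\eta/3}$, the total number of induced matchings is at most
\[
mq^2\cdot q^m\cdot128^m\le mq^3\,n^{1/2+2\eta/3}\le n^{1/2+\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By taking disjoint unions we may assume $n\le4d$. Apply Lemma~\ref{lem:core} with $\eta=\eps/2$ and $2n$ vertices on each side. Then $\tau(H_\sigma)\le d^{1/2+\eps}$ for all $\sigma$, so it suffices to find the required regular graph inside some $H_\sigma$.

For uniform $\sigma$, Hoeffding's inequality shows that a given pair is a non-edge with probability at most $2D\exp(-m/(2q^4))=o(1)$. Fix $\sigma$ for which there are $o(n^2)$ non-edges. Put $\gamma=\eps/4$, so that $d\le(1-2\gamma)n$. Keep $n$ vertices on each side, each having at most $\gamma n$ non-neighbors on the other side.

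By the max-flow min-cut theorem, this graph has a spanning $d$-regular subgraph provided that $e(X,Y)\ge dh$ for all sets $X,Y$ on opposite sides with $h=|X|+|Y|-n>0$. Assume $|X|\le|Y|$. Then
\[
e(X,Y)\ge|X|(|Y|-\gamma n)=h(1-\gamma)n+(n-|Y|)\big((1-\gamma)n-|X|\big).
\]
If $|X|\le(1-\gamma)n$, the right-hand side is at least $dh$. Otherwise $|Y|-\gamma n\ge d$, and we use $|X|\ge h$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dense}}

Apply Lemma~\ref{lem:core} with a constant $q\ge\max(2^{21/\eta},2^{3R/c})$, where $c$ is from Theorem~\ref{thm:lz}. Fix a constant integer $h$ with $D\le m^{h-1}$ for all large $n$, and put $\delta=m^{-h}$. Apply Theorem~\ref{thm:lz} with
\[
\ell=\lceil\log n\rceil^{\lceil h/c\rceil+1},\qquad\kappa=\lfloor\tfrac12\log N\rfloor,
\]
viewing $[n]$ as a subset of $\{0,1\}^\ell$. The error is at most $\delta$, and there are at least $m$ output bits. Let $\sigma(a,b)\in\{\pm1\}^m$ encode the first $m$ bits of $\Ext(a,b)$, and put $H_{ab}=H_{\sigma(a,b)}$. The first property holds by Lemma~\ref{lem:core}.

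For the second, choose $a\in U_1$ and $b\in U_2$ uniformly and independently. If $\xi(a,b)$ is a product of a nonempty set of coordinates of $\sigma(a,b)$, then for all functions $\phi,\psi$ with values in $[0,1]$,
\begin{equation}\label{eq:disc}
\big|\E[\xi(a,b)\phi(a)\psi(b)]\big|\le2\delta .
\end{equation}
Indeed, by bilinearity we may assume that $\phi$ and $\psi$ are indicators of sets. If both sets have size at least $2^\kappa$, the bound follows from the extractor property. Otherwise the left-hand side is at most $2^\kappa/N\le\delta$.

Let $Y_i=\sum_p\sigma(a,b)_p\,f_i(x_a)_p\,g(y_b)_p$, and expand $Y_i^{2h}$ into $m^{2h}$ terms. At most $(2hm)^h$ terms contain every index an even number of times, and each of these is at most $q^{4h}$. By \eqref{eq:disc}, every other term has expectation at most $2\delta q^{4h}$. Thus $\E Y_i^{2h}=O(m^h)$, and $\Pr[|Y_i|>m]=O(m^{-h})$ by Markov's inequality. A union bound over $i\in[D]$ shows that $(x_a,y_b)\in H_{ab}$ with probability $1-O(1/m)>0$. \qed

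\subsection{Proof of Lemma~\ref{lem:sparse}}

We first solve the problem on a set of constant size, and then extend the solution using expander walks. With $\theta$ the degree of the expanders from the preliminaries, put
\[
u=\lceil50\ln s\rceil,\quad t'=\lceil2u/\beta^2\rceil,\quad w=\lceil8(1+16\ln s)/\beta\rceil,\quad t=wt',\quad h=\theta^{w-1},\quad\Lambda=sh .
\]
By Theorem~\ref{thm:regular} there is a $\lceil s/2\rceil$-regular graph $H_0$ with $s$ vertices on each side and $\tau(H_0)\le s^{1/2+\eta}$. Every link will be a disjoint union of copies of $H_0$, which gives the first property.

\begin{claim}\label{clm:local}
There are graphs $R_{ab}$, $a,b\in[t']$, with both sides $[\Lambda]$, each a disjoint union of $h$ copies of $H_0$, with the following property. For all $U_1,U_2\subseteq[t']$ of size $u$ and all $h$-element subsets $(I_a)_{a\in U_1}$, $(J_b)_{b\in U_2}$ of $[\Lambda]$, some $R_{ab}$ with $a\in U_1$, $b\in U_2$ has an edge from $I_a$ to $J_b$.
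\end{claim}

\begin{proof}
For each pair $a,b$ independently, label both sides of $h$ disjoint copies of $H_0$ by independent uniform bijections with $[\Lambda]$. A fixed $h$-element set $I$ meets fewer than $h/4$ copies with probability at most $2^h4^{-h}$. Otherwise it has at least $\Lambda/8$ neighbors, and a fixed $h$-element set $J$ misses all of them with probability at most $(7/8)^h$. The sum of these two bounds is at most $e^{-h/10}$ for large $s$. So a fixed choice of all the sets violates the claim with probability at most $e^{-hu^2/10}\le s^{-5hu}$. There are at most $(t'(es)^h)^{2u}\le s^{4hu}$ choices.
\end{proof}

As $s$ is constant, $H_0$ and the graphs $R_{ab}$ can be found by exhaustive search. Take an expander on $|X|/\Lambda$ vertices. Identify $X$ with the set of pairs consisting of a walk with $w$ vertices and an element of $[s]$. For a position $i\in[w]$ and a vertex $z$, the \emph{cell} $C_{i,z}$ consists of the elements whose walk is at $z$ in position $i$. For each $i$ these cells partition $X$ into sets of size $\Lambda$, and we fix an identification of each cell with $[\Lambda]$.

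Identify $[t]$ with $[w]\times[t']$. For $a=(i,a')$ and $b=(j,b')$, the graph $H_{ab}$ consists of a copy of $R_{a'b'}$ between $C_{j,z}$ on the left and $C_{i,z}$ on the right, for every $z$.

Call a cell \emph{rich} for $I\subseteq X$ if it contains at least $h$ elements of $I$. Call a position \emph{bad} for $I$ if fewer than $7/8$ of its cells are rich.

\begin{claim}\label{clm:bad}
A set $I$ of density at least $t/s$ has at most $\beta w/8$ bad positions.
\end{claim}

\begin{proof}
At most $w|X|/s$ elements of $I$ lie in some cell that is not rich. Since $t\ge2w$, at least $|X|/s$ elements lie only in rich cells. We now apply the usual hitting bound for expander walks (cf.\ \cite{AFWZ95}). Let $A$ be the normalized adjacency matrix, and let $\Pi_i$ be the coordinate projection onto $\{z:C_{i,z}\text{ is rich}\}$. For bad positions $i<j$, the operator norm of $\Pi_iA^{j-i}\Pi_j$ is at most $7/8+1/16$. So if there are $\ell$ bad positions, at most a $(15/16)^{\ell-1}$ fraction of the walks are in rich cells at all of them. Hence $1/s\le(15/16)^{\ell-1}$, and $\ell\le1+16\ln s\le\beta w/8$.
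\end{proof}

Let $U_1,U_2,I_a,J_b$ be as in the lemma. Call a triple $(a,b,z)$, with $a=(i,a')\in U_1$ and $b=(j,b')\in U_2$, \emph{good} if $C_{j,z}$ is rich for $I_a$ and $C_{i,z}$ is rich for $J_b$. Choose $a\in U_1$, $b\in U_2$ and $z$ uniformly and independently. Each value of $j$ has probability at most $1/(\beta w)$. By Claim~\ref{clm:bad}, the cell $C_{j,z}$ fails to be rich for $I_a$ with probability at most $1/8+1/8$, and the same holds for $C_{i,z}$ and $J_b$. So the triple is good with probability at least $1/2$.

It follows that at least a $\beta^2/2$ fraction of all tuples $(i,a',j,b',z)$ give good triples. Fix $i,j,z$ for which at least a $\beta^2/2$ fraction of the pairs $(a',b')$ do so. These pairs form a product set $U_1'\times U_2'$, and therefore $|U_1'|,|U_2'|\ge\beta^2t'/2\ge u$. Apply Claim~\ref{clm:local} to $h$-element subsets of $I_{(i,a')}\cap C_{j,z}$ and $J_{(j,b')}\cap C_{i,z}$. This gives the required edge. \qed

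\section{Conclusion and future directions}

The exponent $1/2$ governs both the largest capacity of a regular graph and the approximability of the capacity. The two facts are linked, since graphs that attain the first bound supply the YES instances for the second. Our results leave the following questions open.

\begin{itemize}
\item For $k=n^\delta$ with $\delta<1$, we have no algorithm matching the factor $k^{1/2-\eps}$ of Corollary~\ref{cor:k}. What is the right exponent in this range?
\item Can $\alpha_{\le n}$ be approximated within $o(\sqrt n)$, or within $o(\sqrt\Delta)$?
\item Theorem~\ref{thm:cube} is tight up to a constant, but uses exponentially many vertices. Theorem~\ref{thm:regular} needs only $(1+\eps)d$ vertices on each side, but loses a factor of $d^{o(1)}$. Is capacity $\Omega(1/\sqrt d)$ attainable when $n$ is polynomial in $d$?
\end{itemize}

\end{document}
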